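\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[On concavity of moments of exit times]{On concavity of moments of the exit time of a stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau_D$ be the first exit time from a bounded open set $D\subset\R^d$ of a strictly $\alpha$-stable process, $0<\alpha<2$. Neither isotropy nor symmetry is assumed. We prove that for every $p\le 1+1/\alpha$ the quantity $(E^x\tau_D^p)^{1/(\alpha p)}$ is superadditive under Minkowski addition of pairs $(x,D)$. In particular it is concave in $x$ when $D$ is convex. For the isotropic process and $d\ge2$ concavity fails for every $p>1+1/\alpha$. We also show that for $d\ge3$ the first eigenfunction of $(-\Delta)^{\alpha/2}$ on an ellipsoid can have a nonconvex superlevel set. The main tool is the one-dimensional Brunn--Minkowski inequality, applied along each direction in which the process jumps.
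\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<2$ and let $D\subset\R^d$ be a bounded convex domain. The solution of
\begin{equation}\label{torsion}
(-\Delta)^{\alpha/2}\vp=1\ \text{ in } D,\qquad \vp=0\ \text{ in } D^c,
\end{equation}
is $\vp(x)=E^x\tau_D$. Here $\tau_D=\inf\{t\ge0: X_t\notin D\}$ and $X$ is the isotropic $\alpha$-stable process, that is, the L\'evy process with characteristic exponent $|\xi|^\alpha$. A positive function $f$ on a convex set is called $q$-concave ($q>0$) if $f^q$ is concave. It is called quasiconcave if its superlevel sets are convex.

For Brownian motion $E^x\tau_D$ is $1/2$-concave, by the work of Makar-Limanov \cite{ML}, Borell \cite{Bo} and Kennington \cite{Ke}. Ba\~nuelos asked for a stable analogue. Kulczycki \cite{K} proved that $\vp$ is concave for $\alpha=1$, $d=2$, and formulated conjectures for the other cases. Li and Shi \cite{LS} treated $\alpha=1$ in all dimensions. The strongest result known to us is due to Liu, Shi and Zhang \cite{LSZ}. They proved that $\vp^{1/\alpha}$ has a negative definite Hessian for all $\alpha\in(0,2)$ and $d\ge2$, and that the power $1/\alpha$ is optimal. They also showed that if the right-hand side of \eqref{torsion} is replaced by a $q$-concave function, $q\ge1$, then the solution is $q/(1+\alpha q)$-concave.

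These results on exit times concern the first moment, the isotropic process and convex sets. We remove all three restrictions and find the exact range of moments for which concavity holds.

A L\'evy process $X$ in $\R^d$, not identically zero, is \emph{strictly $\alpha$-stable} if $(X_{ct})_{t\ge0}$ and $(c^{1/\alpha}X_t)_{t\ge0}$ have the same law under $P^0$ for every $c>0$. It may be nonsymmetric or degenerate, and its L\'evy measure may be singular. For a bounded open set $D$ and $x\in D$ put
\[
\Phi_p^D(x)=\left(E^x\tau_D^p\right)^{1/(\alpha p)}\quad(p\ne0),\qquad
\Phi_0^D(x)=\exp\left(\alpha^{-1}E^x\log\tau_D\right).
\]
If $p<0$ and the moment is infinite, then $\Phi_p^D(x)=0$. Our main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a strictly $\alpha$-stable process in $\R^d$, $d\ge1$, $0<\alpha<2$, and let $-\infty<p\le1+1/\alpha$. For all bounded open sets $D_0,D_1\subset\R^d$ and all $x_0\in D_0$, $x_1\in D_1$,
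\begin{equation}\label{BM}
\Phi_p^{D_0+D_1}(x_0+x_1)\ge\Phi_p^{D_0}(x_0)+\Phi_p^{D_1}(x_1).
\end{equation}
In particular, if $D$ is a bounded convex domain, then $\Phi_p^D$ is concave on $D$.
\end{theorem}

Neither the power nor the range of $p$ can be improved.

\begin{theorem}\label{sharp}
Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, $d\ge2$, $0<\alpha<2$.

a) If $p>0$ and $\kappa>1$, then $(\Phi_p^D)^\kappa$ is not concave for some bounded convex domain $D$.

b) If $p>1+1/\alpha$, then $\Phi_p^D$ is not concave for some bounded convex domain $D$.

c) If $p>1+1/\alpha$ and $d\ge3$, then $x\mapsto E^x\tau_D^p$ is not even quasiconcave for some bounded convex domain $D$.
\end{theorem}

For example, for the Cauchy process and $d\ge2$, the function $(E^x\tau_D^p)^{1/p}$ is concave on every bounded convex domain if and only if $p\le2$. The main theorem of \cite{K} is the case $p=1$, $d=2$.

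\begin{remark}
For the isotropic process on a convex domain, the case $p=1$ of the concavity statement is in \cite{LSZ}. The cases of integer $p\in[2,1+1/\alpha]$ follow by iterating \cite[Theorem 1.2]{LSZ}. For these $p$ and convex $D_0,D_1$, inequality \eqref{BM} can also be extracted from \cite{LSZ} in dimension $d+1$, by a limit like the one in Lemma \ref{cone}. Theorem \ref{sharp} a) for $p=1$ is known \cite{K,LSZ}. The other moments, the threshold $1+1/\alpha$, general stable processes and nonconvex sets appear to be new. We do not study equality in \eqref{BM}, so we do not recover the strict Hessian inequality of \cite{LSZ}.
\end{remark}

Integration gives a Brunn--Minkowski inequality. For $p=1$ it is the stable counterpart of Borell's inequality for torsional rigidity \cite{Bo}.

\begin{corollary}\label{rigidity}
In the setting of Theorem \ref{main}, let $0<p\le1+1/\alpha$ and $T_p(D)=\int_DE^x\tau_D^p\,dx$. For nonempty bounded open sets $D_0,D_1$,
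\[
T_p(D_0+D_1)^{1/(d+\alpha p)}\ge T_p(D_0)^{1/(d+\alpha p)}+T_p(D_1)^{1/(d+\alpha p)}.
\]
\end{corollary}

Theorem \ref{main} rests on an inequality for Green potentials. For an open set $D$, $\lambda\ge0$ and a Borel function $f\ge0$ on $D$ let
\[
G_D^\lambda f(x)=E^x\int_0^{\tau_D}e^{-\lambda t}f(X_t)\,dt\in[0,\infty],\qquad G_D=G_D^0.
\]

\begin{theorem}\label{green}
Let $X$ be a strictly $\alpha$-stable process in $\R^d$, $0<\alpha<2$. Let $k\in[0,1]$ and $\beta=\alpha+k$. Let $D,D_0,D_1$ be open sets with $D_0+D_1\subset D$. Let $h,h_0,h_1$ be positive lower semicontinuous functions on $D,D_0,D_1$ such that
\[
h(x_0+x_1)\ge h_0(x_0)+h_1(x_1),\qquad x_0\in D_0,\ x_1\in D_1.
\]
Let $s_0,s_1\in(0,\infty]$, $\lambda_i=s_i^{-\alpha}$ and $\lambda=(s_0+s_1)^{-\alpha}$. Then for $x_0\in D_0$, $x_1\in D_1$,
\[
\left(G_D^\lambda h^k(x_0+x_1)\right)^{1/\beta}\ge
\left(G_{D_0}^{\lambda_0}h_0^k(x_0)\right)^{1/\beta}+\left(G_{D_1}^{\lambda_1}h_1^k(x_1)\right)^{1/\beta}.
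\]
\end{theorem}

By scaling, Theorem \ref{green} with $k=1/q$ shows that $G_Df$ is $q/(1+\alpha q)$-concave whenever $D$ is bounded and convex and $f$ is $q$-concave, $q\ge1$. This extends the concavity assertion of \cite[Theorem 1.2]{LSZ} to all strictly stable processes. In \cite{LSZ} it is also shown that log-concavity of $G_Df$ can fail for small $q$. Part a) of the next theorem shows that $q=1$ is the exact threshold.

Part b) concerns the open problem at the end of \cite{K}. It asks for a $q\in[-\infty,1]$ such that the first Dirichlet eigenfunction of $(-\Delta)^{\alpha/2}$ is $q$-concave on every bounded convex domain, where $q=0$ means log-concavity and $q=-\infty$ means quasiconcavity. De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} excluded $q=0$ using thin ellipsoids. We show that for $d\ge3$ there is no such $q$ at all.

\begin{theorem}\label{negative}
Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, $0<\alpha<2$.

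a) If $d\ge2$ and $0<q<1$, then there are a bounded convex domain $D$ and a positive $q$-concave function $f$ on $D$ such that $G_Df$ is not quasiconcave.

b) If $d\ge3$, then there is an ellipsoid on which the first Dirichlet eigenfunction of $(-\Delta)^{\alpha/2}$ is not quasiconcave.
\end{theorem}

We now describe the proofs. The papers \cite{K} and \cite{LSZ} use the method of continuity. We use instead a three-point maximum principle in the tradition of Korevaar \cite{Ko}, Kennington \cite{Ke} and Borell \cite{Bo}. At a contact point one has to compare the values of a nonlocal generator on three functions. We do this on each ray separately, slicing the graph of a function $g$ by the lines through the origin, that is, using the sets $\{r:g(r)>tr\}$. These sets add in the sense of Minkowski, and the integral to be estimated becomes an integral of their measures with respect to $r^{\beta-\alpha-1}dr$. This density is nonincreasing exactly when $\beta\le\alpha+1$. The resulting Proposition \ref{contact} may be viewed as a finite-difference counterpart of the weighted identity of \cite[Theorem 3.2]{LSZ}, in which the same restriction appears.

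Three devices lead from Theorem \ref{green} to the moments. Exponential killing gives an inequality for quantiles, which handles small $p$. The Markov property leads from $p$ to $p+1$. For $\alpha>1$ this leaves the interval $1/\alpha<p<1$. There we adjoin to $X$ an independent stable process on a half-line and start it near the endpoint. The enlarged process is not isotropic, so the generality of Theorem \ref{green} is used even when $X$ is isotropic.

Section 2 collects preliminaries. Section 3 contains the inequality at a contact point, and Section 4 the proof of Theorem \ref{green}. Theorem \ref{main} is proved in Section 5. Section 6 is devoted to sharpness. The eigenfunction and some open problems are treated in Section 7.

\section{Preliminaries}

We write $B(x,r)$ for an open ball, $a\wedge b=\min(a,b)$, and $|A|$ for Lebesgue measure. The positive constants $c,C$ may change from line to line. For an open set $D$ and $\rho\ge0$ put $D^{(\rho)}=\{x:\dist(x,D^c)>\rho\}$.

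Let $X$ be strictly $\alpha$-stable. By \cite[Theorems 14.3 and 31.5]{S}, its generator acts on $f\in C_c^2(\R^d)$ by
\begin{equation}\label{gen}
\cL f(x)=b\cdot\nabla f(x)+\int_{S^{d-1}}\int_0^\infty\big(f(x+r\theta)-f(x)-r\theta\cdot\nabla f(x)1_{\{r<1\}}\big)\frac{dr}{r^{1+\alpha}}\,\sigma(d\theta)
\end{equation}
for some $b\in\R^d$ and a finite measure $\sigma$ on the unit sphere. Strict stability gives, for $a>0$,
\begin{equation}\label{scal}
\cL[f(x+a\,\cdot)](0)=a^\alpha\cL f(x),\qquad \Phi_p^{aD}(ax)=a\,\Phi_p^D(x).
\end{equation}
If $D$ is bounded, then $P^0(|X_{t_0}|>\operatorname{diam}D)>0$ for some $t_0$ by scaling. The Markov property then yields
\begin{equation}\label{tail}
\sup_xP^x(\tau_D>t)\le Ce^{-ct},\qquad t>0.
\end{equation}

\begin{lemma}\label{exhaust}
Let $D$ be bounded and open, and let $x\in D$. Then $\tau_{D^{(\rho)}}\uparrow\tau_D$ $P^x$-a.s.\ as $\rho\downarrow0$. For $p>0$ the function $\Phi_p^D$ is positive and lower semicontinuous on $D$.
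\end{lemma}

\begin{proof}
Let $T\le\tau_D$ be the limit. At time $\tau_{D^{(\rho)}}$ the process is within distance $\rho$ of $D^c$. By quasi-left continuity \cite[Proposition I.7]{Be} we get $X_T\in D^c$ a.s., so $T=\tau_D$. If $|x'-x|\le\rho$, then translating paths gives $E^{x'}\tau_D^p\ge E^x\tau_{D^{(\rho)}}^p$. This proves lower semicontinuity. Positivity follows from right-continuity of paths.
\end{proof}

The next lemma makes regularity theory unnecessary. Functions defined on an open set are extended by zero.

\begin{lemma}\label{mollify}
Let $U$ be bounded and open, let $f\ge0$ be a bounded Borel function on $U$, and let $\lambda\ge0$. Let $0\le\eta\in C_c^\infty(B(0,\eps))$ and $v=(G_U^\lambda f)*\eta$. Then $v\in C_c^\infty(\R^d)$ and $(\lambda-\cL)v\le f*\eta$ on $\R^d$, with equality on $U^{(\eps)}$.
\end{lemma}

\begin{proof}
The function $u=G_U^\lambda f$ is bounded and vanishes off $U$, so $v\in C_c^\infty(\R^d)$. Let $T=\tau_{B(0,r)}$. By the strong Markov property, for every $x$,
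\[
u(x)\le E^0\Big[\int_0^Te^{-\lambda t}f(x+X_t)\,dt+e^{-\lambda T}u(x+X_T)\Big],
\]
with equality if $B(x,r)\subset U$. Convolving with $\eta$ gives the same relation for $v$ and $f*\eta$, with equality on $U^{(\eps+r)}$. Comparing it with Dynkin's formula for $v$, we obtain
\[
E^0\int_0^Te^{-\lambda t}\big(f*\eta-(\lambda-\cL)v\big)(x+X_t)\,dt\ge0,
\]
again with equality on $U^{(\eps+r)}$. The function in parentheses is continuous. Divide by $E^0\int_0^Te^{-\lambda t}dt$ and let $r\to0$.
\end{proof}

In Sections 6 and 7 the process is isotropic, and we use the following standard facts (see \cite{book,IW}). The L\'evy measure is $\cA|z|^{-d-\alpha}dz$ with a constant $\cA>0$. Orthogonal projections of $X$ are isotropic $\alpha$-stable. We have $P^0(\sup_{s\le t}|X_s|\ge r)\le Ctr^{-\alpha}$. Finally, if $U$ is bounded and open, $z\in U$, $\lambda\in\R$, and $f\ge0$ vanishes near $\overline U$, then the Ikeda--Watanabe formula holds:
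\begin{equation}\label{IW}
E^z\big[e^{\lambda\tau_U}f(X_{\tau_U})\big]=\cA\,E^z\int_0^{\tau_U}e^{\lambda t}\int_{\R^d}\frac{f(y)}{|y-X_t|^{d+\alpha}}\,dy\,dt.
\end{equation}

\section{The generator at a contact point}

We start on a single ray. The use of level sets together with the one-dimensional Brunn--Minkowski inequality goes back to Henstock and Macbeath \cite{HM}. For concavity of unimodal measures on sets containing the mode, compare \cite{Ma}.

\begin{lemma}\label{ray}
Let $0<\beta\le\alpha+1$ and let $\mu_0,\mu_1>0$, $\mu_0+\mu_1=1$. Let $g,g_0,g_1:[0,\infty)\to[0,\infty)$ be continuous, compactly supported and of class $C^2$ near $0$. Assume that they all equal $1$ at $0$, that they have the same derivative at $0$, and that
\begin{equation}\label{rayhyp}
g(\mu_0r_0+\mu_1r_1)\ge\mu_0g_0(r_0)+\mu_1g_1(r_1)\quad\text{whenever }g_0(r_0)>0,\ g_1(r_1)>0.
\end{equation}
Then
\[
\int_0^\infty\big(g^\beta-\mu_0g_0^\beta-\mu_1g_1^\beta\big)(r)\,\frac{dr}{r^{1+\alpha}}\ge0.
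\]
\end{lemma}

\begin{proof}
For $t>0$ let $A(t)=\{r>0:g(r)>tr\}$, and define $A_0(t),A_1(t)$ in the same way. These sets are open, and \eqref{rayhyp} gives $\mu_0A_0(t)+\mu_1A_1(t)\subset A(t)$.

Fix $T>0$. There are $0<\delta<R$ such that, for all $t\in(0,T]$, each of the three sets contains $(0,\delta)$ and is contained in $(0,R)$. Hence
\[
\Delta_t=1_{A(t)}-\mu_01_{A_0(t)}-\mu_11_{A_1(t)}
\]
vanishes outside $[\delta,R]$. For $\rho>0$ the sets $A_i(t)\cap(0,\rho)$ are nonempty, and their convex combination with weights $\mu_i$ lies in $A(t)\cap(0,\rho)$. The inequality $|A+B|\ge|A|+|B|$ for nonempty open subsets of $\R$ gives
\[
F_t(\rho):=\int_0^\rho\Delta_t(r)\,dr\ge0.
\]
Integrating by parts and using $\beta\le\alpha+1$, we get
\[
\int_0^\infty\Delta_t(r)r^{\beta-\alpha-1}dr=F_t(R)R^{\beta-\alpha-1}+(1+\alpha-\beta)\int_\delta^RF_t(\rho)\rho^{\beta-\alpha-2}d\rho\ge0.
\]
Multiply by $\beta t^{\beta-1}$ and integrate over $t\in(0,T)$. Since
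\[
\int_0^T\beta t^{\beta-1}1_{A(t)}(r)\,dt=r^{-\beta}\big(g(r)\wedge Tr\big)^\beta,
\]
Fubini's theorem gives
\[
\int_0^\infty\sum_{i=0}^1\mu_i\Big[\big(g(r)\wedge Tr\big)^\beta-\big(g_i(r)\wedge Tr\big)^\beta\Big]\frac{dr}{r^{1+\alpha}}\ge0.
\]
The $i$-th bracket is at most $|g^\beta-g_i^\beta|(r)\le C(r^2\wedge1)$ in absolute value. We let $T\to\infty$ and use dominated convergence.
\end{proof}

\begin{proposition}\label{contact}
Let $0<\beta\le\alpha+1$. Let $v,v_0,v_1\in C_c^2(\R^d)$ be nonnegative, and put $w=v^{1/\beta}$, $w_i=v_i^{1/\beta}$. Assume that
\[
w(y_0+y_1)\ge w_0(y_0)+w_1(y_1)\quad\text{whenever }w_0(y_0)>0,\ w_1(y_1)>0,
\]
and that equality holds at a pair $(x_0,x_1)$ with $a_i:=w_i(x_i)>0$. Put $x=x_0+x_1$ and $a=a_0+a_1$. Then
\[
a^{1+\alpha-\beta}\cL v(x)\ge a_0^{1+\alpha-\beta}\cL v_0(x_0)+a_1^{1+\alpha-\beta}\cL v_1(x_1).
\]
\end{proposition}

\begin{proof}
The function $w(y_0+y_1)-w_0(y_0)-w_1(y_1)$ has a local minimum at $(x_0,x_1)$, so $\nabla w(x)=\nabla w_0(x_0)=\nabla w_1(x_1)$. Put
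\[
\mu_i=a_i/a,\qquad W(z)=w(x+az)/a,\qquad W_i(z)=w_i(x_i+a_iz)/a_i.
\]
The functions $W,W_0,W_1$ equal $1$ at the origin and have the same gradient there. Also $W(\mu_0z_0+\mu_1z_1)\ge\mu_0W_0(z_0)+\mu_1W_1(z_1)$ whenever both $W_i(z_i)$ are positive. So Lemma \ref{ray} applies on every ray from the origin.

The function $F=W^\beta-\mu_0W_0^\beta-\mu_1W_1^\beta$ belongs to $C_c^2(\R^d)$, and $F(0)=0$, $\nabla F(0)=0$. By \eqref{gen} and Lemma \ref{ray},
\[
\cL F(0)=\int_{S^{d-1}}\int_0^\infty F(r\theta)\frac{dr}{r^{1+\alpha}}\,\sigma(d\theta)\ge0.
\]
By \eqref{scal}, $\cL F(0)=a^{\alpha-\beta}\cL v(x)-\sum_i\mu_ia_i^{\alpha-\beta}\cL v_i(x_i)$. It remains to multiply by $a$.
\end{proof}

\section{Green potentials}

\begin{proof}[Proof of Theorem \ref{green}]
We may assume that all the sets and functions are bounded. Indeed, we can replace $D_i,D,h_i,h$ by $D_i\cap B(0,n)$, $D\cap B(0,2n)$, $h_i\wedge n$, $h\wedge2n$ and use monotone convergence. Put $u=G_D^\lambda h^k$ and $u_i=G_{D_i}^{\lambda_i}h_i^k$.

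\medskip
{\bf Step 1.} Regularization.

For $\rho\ge0$ and $x\in D^{(\rho)}$ let $h^{(\rho)}(x)$ be the minimum of $h$ on the closed ball with centre $x$ and radius $\rho$. This function is positive and lower semicontinuous, and it increases to $h$ as $\rho\downarrow0$. Put $u^{(\rho)}=G^\lambda_{D^{(\rho)}}(h^{(\rho)})^k$, and define $h_i^{(\rho)}$, $u_i^{(\rho)}$ likewise. By Lemma \ref{exhaust}, $u_i^{(\rho)}\uparrow u_i$ as $\rho\downarrow0$. Translating paths gives
\[
u^{(\rho+\eps)}(x)\le u^{(\rho)}(x+z),\qquad x\in\R^d,\ |z|\le\eps,
\]
and the same for $u_i$.

Fix $\eps>0$ so small that both sets $D_i^{(4\eps)}$ are nonempty. Let $0\le\eta\in C_c^\infty(B(0,\eps))$ with $\int\eta=1$, and put $v=u^{(\eps)}*\eta$, $v_i=u_i^{(3\eps)}*\eta$. Then
\begin{equation}\label{sandwich}
u^{(2\eps)}\le v\le u,\qquad u_i^{(4\eps)}\le v_i\le u_i^{(2\eps)}.
\end{equation}
The compact sets $K_i=\supp v_i$ satisfy $K_i\subset D_i^{(\eps)}$. Hence $K_0+K_1\subset D^{(2\eps)}$, and $v>0$ on $K_0+K_1$.

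Let $x_i\in K_i$ and $H_i=h_i^{(\eps)}(x_i)$. The hypothesis on $h$ gives $h^{(2\eps)}(x_0+x_1)\ge H_0+H_1$. For $|z|\le\eps$ we have $h^{(\eps)}(x_0+x_1-z)\ge h^{(2\eps)}(x_0+x_1)$. We also have $h_i^{(3\eps)}(x_i-z)\le H_i$ whenever $x_i-z\in D_i^{(3\eps)}$. So Lemma \ref{mollify} yields
\begin{equation}\label{subsuper}
(\lambda-\cL)v(x_0+x_1)\ge(H_0+H_1)^k,\qquad(\lambda_i-\cL)v_i(x_i)\le H_i^k.
\end{equation}

\medskip
{\bf Step 2.} The maximum principle.

Put $w=v^{1/\beta}$, $w_i=v_i^{1/\beta}$ and
\[
M=\max_{(y_0,y_1)\in K_0\times K_1}\frac{w_0(y_0)+w_1(y_1)}{w(y_0+y_1)}.
\]
We claim that $M\le1$. Suppose that $M>1$, and let the maximum be attained at $(x_0,x_1)$.

Since $x_1\in D_1$, we have $D_0^{(2\eps)}+x_1\subset D^{(2\eps)}$ and $h^{(2\eps)}(\cdot+x_1)\ge h_0^{(2\eps)}$ on $D_0^{(2\eps)}$. Moreover $\lambda\le\lambda_0$. Therefore, by \eqref{sandwich},
\[
v_0(x_0)\le u_0^{(2\eps)}(x_0)\le u^{(2\eps)}(x_0+x_1)\le v(x_0+x_1).
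\]
As $M>1$, this forces $a_1:=w_1(x_1)>0$. In the same way $a_0:=w_0(x_0)>0$.

Thus Proposition \ref{contact} applies to $M^\beta v,v_0,v_1$. Here $1+\alpha-\beta=1-k$, and $M^\beta v(x_0+x_1)=a^\beta$ with $a=a_0+a_1$. Together with \eqref{subsuper} we obtain
\[
M^\beta a^{1-k}(H_0+H_1)^k-\lambda a^{1+\alpha}\le\sum_{i=0}^1\big(a_i^{1-k}H_i^k-\lambda_ia_i^{1+\alpha}\big).
\]
H\"older's inequality gives
\[
\sum_{i=0}^1a_i^{1-k}H_i^k\le a^{1-k}(H_0+H_1)^k,\qquad
\frac{a^{1+\alpha}}{(s_0+s_1)^\alpha}\le\sum_{i=0}^1\frac{a_i^{1+\alpha}}{s_i^\alpha},
\]
the second being trivial if some $s_i$ is infinite. Hence $M^\beta\le1$, a contradiction.

\medskip
{\bf Step 3.} Conclusion.

Now let $x_i\in D_i$ be arbitrary. For small $\eps$ we have $x_i\in D_i^{(4\eps)}\subset K_i$. By Step 2 and \eqref{sandwich},
\[
u(x_0+x_1)^{1/\beta}\ge u_0^{(4\eps)}(x_0)^{1/\beta}+u_1^{(4\eps)}(x_1)^{1/\beta}.
\]
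Letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Concavity of moments}

\begin{proof}[Proof of Theorem \ref{main}]
Concavity on a convex domain $\Omega$ follows from \eqref{BM} and \eqref{scal} with $D_0=(1-t)\Omega$, $D_1=t\Omega$. We prove \eqref{BM}. Put $D=D_0+D_1$ and $x=x_0+x_1$. Throughout, $\xi$ is an independent exponential random variable with mean $1$.

\medskip
{\bf Step 1.} The case $p<1$, $p\le1/\alpha$.

Let $Z=(\tau_D/\xi)^{1/\alpha}$ and
\[
F(s)=P^x(Z>s)=1-E^xe^{-\tau_D/s^\alpha}=s^{-\alpha}G_D^{s^{-\alpha}}1(x),\qquad s>0.
\]
Since $0<\tau_D<\infty$ a.s., $F$ is a decreasing bijection of $(0,\infty)$ onto $(0,1)$. Let $Q$ be its inverse. Define $F_i,Q_i$ in the same way for $(x_i,D_i)$. Theorem \ref{green} with $k=0$ gives
\[
(s_0+s_1)F(s_0+s_1)^{1/\alpha}\ge s_0F_0(s_0)^{1/\alpha}+s_1F_1(s_1)^{1/\alpha}.
\]
Taking $s_i=Q_i(t)$ we get $F(s_0+s_1)\ge t$. This means that
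\[
Q(t)\ge Q_0(t)+Q_1(t),\qquad 0<t<1.
\]
For $p<1$ we have
\[
\int_0^1Q(t)^{\alpha p}dt=E^xZ^{\alpha p}=\Gamma(1-p)E^x\tau_D^p,
\]
and likewise for $Q_i$. If $p\ne0$, then \eqref{BM} follows from the reverse Minkowski inequality with exponent $\alpha p\le1$. The case $p=0$ follows by letting $p\downarrow0$.

\medskip
{\bf Step 2.} The case $1/\alpha<p<1$.

Here $1<\alpha<2$, and $k:=\alpha p-\alpha+1$ lies in $(0,1)$. Let $Y$ be the real strictly $\alpha$-stable process with no negative jumps and $E^0e^{-\theta Y_t}=e^{t\theta^\alpha}$ for $\theta\ge0$, independent of $X$. Let $\zeta$ be its exit time from $(0,\infty)$. For $y>0$ define a measure on $[0,\infty)$ by
\[
m_y(dt)=y^{-1}E^y[Y_t^k;\,t<\zeta]\,dt.
\]
We first find its limit as $y\to0$.

Under $P^0$ put $I=-\inf_{t\le\xi}Y_t$ and $S=Y_\xi+I$. By the Wiener--Hopf factorization \cite[Theorem VI.5 and Corollary VII.2]{Be}, $I$ and $S$ are independent and $I$ is exponential with mean $1$. Since $Y_\xi\le S\le|Y_\xi|+I$, $S\ge0$ and $k<\alpha$, we have $0<E^0S^k<\infty$. By scaling, for $\lambda>0$,
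\[
\int_0^\infty e^{-\lambda t}m_y(dt)=\frac1{\lambda y}E^0\Big[\big(y+\lambda^{-1/\alpha}(S-I)\big)^k;\ I<\lambda^{1/\alpha}y\Big].
\]
On the event $\{I<\lambda^{1/\alpha}y\}$ the base of the power lies between $\lambda^{-1/\alpha}S$ and $y+\lambda^{-1/\alpha}S$. So the Laplace transform is bounded for $y\in(0,1]$, and as $y\to0$ it tends to
\[
\lambda^{-1+1/\alpha-k/\alpha}E^0S^k=\lambda^{-p}E^0S^k.
\]
By the continuity theorem for Laplace transforms \cite[Section XIII.1]{F}, $m_y([0,t])\to c_0t^p$ for every $t>0$, where $c_0=E^0S^k/\Gamma(1+p)$. Also $m_y([0,t])\le C_\lambda e^{\lambda t}$ for $y\le1$ and every $\lambda>0$. By \eqref{tail} and dominated convergence,
\begin{equation}\label{limit}
\lim_{y\to0}E^xm_y([0,\tau_D])=c_0E^x\tau_D^p,
\end{equation}
and likewise for $(x_i,D_i)$.

The pair $(X,Y)$ is a strictly $\alpha$-stable process in $\R^{d+1}$. By independence, the Green potential of the function $(x,y)\mapsto y^k$ on $D\times(0,\infty)$ equals $yE^xm_y([0,\tau_D])$. We apply Theorem \ref{green} to the sets $D_i\times(0,\infty)$ and $D\times(0,\infty)$, with $h_0=h_1=h=y$, $s_0=s_1=\infty$ and $\beta=\alpha+k=\alpha p+1$. We use the points $(x_i,\eps y_i)$, divide by $\eps^{1/\beta}$ and let $\eps\to0$. By \eqref{limit}, for all $y_0,y_1>0$,
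\[
\Big((y_0+y_1)\,\Phi_p^D(x)^{\beta-1}\Big)^{1/\beta}\ge\sum_{i=0}^1\Big(y_i\,\Phi_p^{D_i}(x_i)^{\beta-1}\Big)^{1/\beta}.
\]
Choose $y_i=\Phi_p^{D_i}(x_i)$. The right-hand side becomes $y_0+y_1$, and we get $\Phi_p^D(x)\ge y_0+y_1$. This is \eqref{BM}.

\medskip
{\bf Step 3.} The case $1\le p\le1+1/\alpha$.

For $p=1$, inequality \eqref{BM} is Theorem \ref{green} with $k=0$ and $s_0=s_1=\infty$. So \eqref{BM} holds for all $p\le1$.

We continue by induction on $\lceil p\rceil$. Let $1<p\le1+1/\alpha$ and suppose that \eqref{BM} holds for $p-1$. Put $k=\alpha(p-1)\in(0,1]$, $h=\Phi_{p-1}^D$ and $h_i=\Phi_{p-1}^{D_i}$. By Lemma \ref{exhaust} and the induction hypothesis, these functions satisfy the assumptions of Theorem \ref{green}. From $\tau_D^p=p\int_0^{\tau_D}(\tau_D-t)^{p-1}dt$ and the Markov property we get
\[
E^x\tau_D^p=p\,G_Dh^k(x),
\]
and likewise for $D_i$. Since $\alpha+k=\alpha p$, Theorem \ref{green} with $s_0=s_1=\infty$ gives \eqref{BM} for $p$.
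\end{proof}

\begin{proof}[Proof of Corollary \ref{rigidity}]
We use the Borell--Brascamp--Lieb inequality \cite[Theorem 10.1]{Ga} in the following form. Let $\beta>0$, and let $f,f_0,f_1\ge0$ be integrable with positive integrals. Suppose that
\[
2f\big((x+y)/2\big)^{1/\beta}\ge f_0(x)^{1/\beta}+f_1(y)^{1/\beta}\quad\text{whenever }f_0(x)f_1(y)>0.
\]
Then $2(\int f)^{1/(d+\beta)}\ge(\int f_0)^{1/(d+\beta)}+(\int f_1)^{1/(d+\beta)}$. By \eqref{BM} and \eqref{scal}, the hypothesis holds with $\beta=\alpha p$, $f(x)=E^x\tau^p_{D_0+D_1}$ and $f_i(x)=E^x\tau_{2D_i}^p$. Finally, $T_p(2D_i)=2^{d+\beta}T_p(D_i)$.
\end{proof}

\section{Sharpness}

From now on $X$ is isotropic and $d\ge2$. The failure of concavity for large $p$ is caused by rare long jumps in a narrow cone.

\begin{proof}[Proof of Theorem \ref{sharp} b)]
Write points as $(x_1,x')\in\R\times\R^{d-1}$. For $N\ge4$ and $R\ge1$ let
\[
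\Gamma_R=\{(x_1,x'):0<x_1<RN,\ |x'|<x_1/N\}=R\,\Gamma_1,\qquad z=(N,0).
\]
For $R>1$ put $\omega(R)=\Phi_p^{\Gamma_R}(z)=R\,\Phi_p^{\Gamma_1}(z/R)$. If $\Phi_p^{\Gamma_1}$ is concave, then $\omega$ is concave on $(1,\infty)$. We show that this is impossible for large $N$. Put $\gamma=d-1+\alpha>1$ and $k=\alpha(p-1)>1$. The constants below do not depend on $N$ or $R$.

We have $B(z,1/2)\subset\Gamma_2\subset\Gamma_3\subset\Pi:=\{|x'|<3\}$. The time $\tau_\Pi$ has an exponential tail, by \eqref{tail} applied to the projection of $X$. Hence
\begin{equation}\label{om1}
c\le\omega(2)\le\omega(3)\le C.
\end{equation}

Let $R\ge8$ and $A=\{RN/2<x_1<3RN/4,\ |x'|<R/8\}$. Then $|A|=cNR^d$, and $A$ lies within distance $CRN$ of $z$. By \eqref{IW}, the process started at $z$ leaves $B(z,1/2)$ by a jump into $A$ with probability at least $cNR^d(RN)^{-d-\alpha}=cN^{-\gamma}R^{-\alpha}$. For $y\in A$ we have $B(y,R/8)\subset\Gamma_R$, so $E^y\tau_{\Gamma_R}^p\ge cR^{\alpha p}$. The strong Markov property gives
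\begin{equation}\label{om2}
\omega(R)^{\alpha p}\ge cN^{-\gamma}R^k,\qquad R\ge8.
\end{equation}

Next we show that for every $\theta<\gamma$,
\begin{equation}\label{om3}
\omega(3)-\omega(2)\le C_\theta N^{-\theta}.
\end{equation}
On the event $\mathcal E=\{\tau_{\Gamma_2}<\tau_{\Gamma_3}\}$ the process visits $\{x_1\ge2N\}$ before time $\tau_\Pi$. All its jumps $y$ before time $\tau_\Pi$ satisfy $|y'|<6$. Delete from $X-z$ the jumps with $|y'|\ge6$, and let $\widetilde X$ be the first coordinate of the resulting process. It is a symmetric L\'evy process with L\'evy density at most $C|y_1|^{-d-\alpha}$. By \cite[Theorem 25.3]{S} it has finite moments of every order $\gamma'\in(1,\gamma)$, so it is a martingale. The inequalities of Doob and Minkowski give, for integers $n\ge1$,
\[
P^z(\mathcal E)\le P^z(\tau_\Pi>n)+P^z\Big(\sup_{t\le n}|\widetilde X_t|\ge N\Big)\le Ce^{-cn}+C_{\gamma'}(n/N)^{\gamma'}.
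\]
Taking $n=\lceil\log^2N\rceil$, we see that $P^z(\mathcal E)\le C_\theta N^{-\theta}$ for every $\theta<\gamma$. All moments of $\tau_\Pi$ are finite, so by H\"older's inequality the same holds for $E^z[\tau_\Pi^p;\mathcal E]$. This quantity dominates $\omega(3)^{\alpha p}-\omega(2)^{\alpha p}$. Now \eqref{om3} follows from \eqref{om1}.

Since $k>1$, we can choose $\theta\in(\gamma/k,\gamma)$. Put $R=N^\theta$. If $\omega$ is concave and $N$ is large, then \eqref{om1} and \eqref{om3} give
\[
\omega(R)\le\omega(2)+(R-2)\big(\omega(3)-\omega(2)\big)\le C.
\]
But \eqref{om2} gives $\omega(R)^{\alpha p}\ge cN^{\theta k-\gamma}\to\infty$. So $\Phi_p^{\Gamma_1}$ is not concave for large $N$.
\end{proof}

\begin{lemma}\label{cone}
Let $\Omega\subset\R^{d-1}$ be a bounded convex domain containing $0$, and let
\[
K_L=\{(x,Lt):0<t<1,\ x\in t\Omega\}\subset\R^d.
\]
Then for $p>0$, $0<t<1$ and $x\in t\Omega$,
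\[
\lim_{L\to\infty}\Phi_p^{K_L}(x,Lt)=t\,\Phi_p^\Omega(x/t),
\]
where $\Phi_p^\Omega$ refers to the isotropic process in $\R^{d-1}$.
\end{lemma}

\begin{proof}
Write $X=(X',X'')$ with $X'\in\R^{d-1}$ and $X_0=0$. Exit times from subsets of $\R^{d-1}$ refer to $x+X'$, and $\tau_{K_L}$ refers to $(x,Lt)+X$. Let $0<t'<t<t''<1$. Almost surely, for large $L$, we have $t+X''_s/L\in(t',t'')$ for all $s\le\tau_\Omega$. Then $\tau_{t'\Omega}\le\tau_{K_L}\le\tau_{t''\Omega}$.

As $t'\uparrow t$, the lower bound tends to $\tau_{t\Omega}$ by Lemma \ref{exhaust}. As $t''\downarrow t$, the upper bound tends to the exit time from $t\overline\Omega$. This also equals $\tau_{t\Omega}$ a.s., because $X'$ started at a boundary point crosses a supporting hyperplane immediately. So $\tau_{K_L}\to\tau_{t\Omega}$ a.s. Since $\tau_{K_L}\le\tau_\Omega$, the lemma follows from dominated convergence and \eqref{scal}.
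\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} a) and c)]
a) If $(\Phi_p^{K_L})^\kappa$ were concave for all $L$, then Lemma \ref{cone} with $x=0$ would show that $t^\kappa$ is concave on $(0,1)$.

c) By part b) in dimension $d-1\ge2$, we can choose $\Omega\ni0$ so that $\Phi_p^\Omega$ is not concave. Suppose that $\Phi_p^{K_L}$ is quasiconcave for all $L$. Then $(x,t)\mapsto t\Phi_p^\Omega(x/t)$ is quasiconcave for $t<1$, and by homogeneity on the whole cone $\{t>0,\ x\in t\Omega\}$. A positive quasiconcave function on a convex cone that is homogeneous of degree one is concave. Taking $t=1$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative} a)]
Choose $k$ with $1<k<2-\alpha/2$ and $kq\le1$. Let $D_L=(0,1)\times(0,L)^{d-1}$ and $f_L(x)=(x_1+x_2/L)^k$. Then $f_L$ is $q$-concave on $D_L$. By dominated convergence along paths, for $y,s\in(0,1)$,
\[
\lim_{L\to\infty}G_{D_L}f_L(y,Ls,L/2,\dots,L/2)=U(y,s):=\int_0^1G(y,z)(z+s)^k\,dz.
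\]
Here $G$ is the Green function of $(0,1)$ for the one-dimensional process. It is given by (see \cite{BGR,book})
\[
G(y,z)=c\,|y-z|^{\alpha-1}\int_0^{4y(1-y)z(1-z)/(y-z)^2}r^{\alpha/2-1}(1+r)^{-1/2}\,dr.
\]
The substitution $z=yt$ shows that $\int_0^{2y}G(y,z)\,dz\le Cy^\alpha$. For $z>2y$ we have $G(y,z)\le Cy^{\alpha/2}z^{\alpha/2-1}$. By dominated convergence,
\[
\lim_{y\to0}y^{-\alpha/2}U(y,s)=\psi(s):=c\int_0^1z^{\alpha/2-1}(1-z)^{\alpha/2}(z+s)^k\,dz.
\]

Suppose that $G_{D_L}f_L$ is quasiconcave for all $L$. Then so is $U$, and so is $y^{\alpha/2}\psi(s)=\lim_{\eps\to0}\eps^{-\alpha/2}U(\eps y,s)$ on $(0,\infty)\times(0,1)$. Hence the set $\{y\ge\psi(s)^{-2/\alpha}\}$ is convex, that is, $\psi^{-2/\alpha}$ is a convex function.

As $s\to0$, both $\psi$ and $\psi'$ have finite positive limits. On the other hand $\psi''\to+\infty$, because $k>1$ and $\alpha/2+k<2$. Therefore $(\psi^{-2/\alpha})''\to-\infty$, a contradiction.
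\end{proof}

\section{The first eigenfunction and open problems}

We prove Theorem \ref{negative} b). As in \cite{DFGP}, we use thin ellipsoids, on which the eigenfunction concentrates near the centre and has a polynomial tail. Here the ellipsoids have several long axes, and we determine the limiting shape of the tail.

Write points as $(x,y)\in\R^{d-1}\times\R$. Let $V$ be a positive definite quadratic form on $\R^{d-1}$, and let
\[
\Omega_L=\{(x,y):V(x/L)+y^2<1\}.
\]
Let $\lambda_L$ be the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ on $\Omega_L$, and let $\phi_L$ be the first eigenfunction, normalized by $\int\phi_L=1$. It is bounded, continuous and positive on $\Omega_L$, and it satisfies (see \cite{CS})
\begin{equation}\label{eig}
\phi_L(z)=e^{\lambda_Lt}E^z[\phi_L(X_t);\,t<\tau_{\Omega_L}],\qquad t>0.
\end{equation}

Let $\zeta_\ell$ be the exit time of the last coordinate of $X$ from $(-\ell,\ell)$, and let $\lambda_*$ be the first eigenvalue of the interval $(-1,1)$. By intrinsic ultracontractivity \cite{CS} and scaling,
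\begin{equation}\label{interval}
\sup_yP^y(\zeta_\ell>t)\le Ce^{-\lambda_*\ell^{-\alpha}t},\qquad P^0(\zeta_\ell>t)\ge ce^{-\lambda_*\ell^{-\alpha}t}.
\end{equation}
Hence the function $\Lambda(\ell)=E^0\int_0^{\zeta_\ell}e^{\lambda_*t}dt$ is finite and continuous on $(0,1)$. It is comparable to $(\ell^{-\alpha}-1)^{-1}$, with constants depending only on $\alpha$.

\begin{proposition}\label{profile}
If $0<V(x)<1$, then
\[
\lim_{L\to\infty}L^{d+\alpha}\phi_L(Lx,0)=\cA\,|x|^{-d-\alpha}\Lambda\big(\sqrt{1-V(x)}\big).
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that $\lambda_L\to\lambda_*$ and that $\phi_L\le C$ for large $L$.

The inequality $|\xi|^\alpha\ge|\xi_d|^\alpha$, used in the Rayleigh quotient, gives $\lambda_L\ge\lambda_*$. Given $\psi\in C_c^\infty(-1,1)$, choose $\chi\in C_c^\infty(\R^{d-1})$ supported so close to $0$ that $\chi(x/L)\psi(y)$ is supported in $\Omega_L$. As $L\to\infty$, the Rayleigh quotient of this product tends to that of $\psi$. So $\lambda_L\to\lambda_*$. The bound on $\phi_L$ follows from \eqref{eig} with $t=1$, since $X_1$ has a bounded density and $\int\phi_L=1$.

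\medskip
{\bf Step 2.} A local representation.

Fix $v_0\in(0,1)$ and $\eps>0$. Let $x$ be such that $V\ge v_0$ on $B(x,2\eps)$, and let $z=(Lx,y)\in\Omega_L$. Put
\[
U=\Omega_L\cap\big(B(Lx,\eps L)\times\R\big),\qquad W=B(Lx,2\eps L)\times\R,\qquad\tau=\tau_U.
\]
Then $\tau\le\zeta_{\sqrt{1-v_0}}$. By \eqref{interval} and Step 1 there is $r=r(v_0)>1$ such that $E^ze^{r\lambda_L\tau}\le C$ for large $L$. Optional stopping in \eqref{eig} gives $\phi_L(z)=E^z[e^{\lambda_L\tau}\phi_L(X_\tau)]$. We split this expectation according to whether $X_\tau\in W$.

If $X_\tau\in W$ and $\phi_L(X_\tau)\ne0$, then $|X_\tau-z|\ge\eps L$. This event has probability at most
\[
P^z(\tau>\log^2L)+C(\eps L)^{-\alpha}\log^2L\le CL^{-\alpha/2}.
\]
We apply H\"older's inequality to this part and \eqref{IW} to the other. With $\delta=(1-1/r)\alpha/2$ we obtain
\begin{equation}\label{local}
\phi_L(z)=E^z\int_0^\tau e^{\lambda_Lt}J(X_t)\,dt+O\big(L^{-\delta}\sup_W\phi_L\big),
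\end{equation}
where
\[
J(z')=\cA\int_{W^c}\frac{\phi_L(z'')}{|z''-z'|^{d+\alpha}}\,dz''\le\cA(\eps L)^{-d-\alpha},\qquad z'\in U.
\]
The exponent $\delta$ does not depend on $\eps$, and the estimates are uniform in $x$ and $y$.

\medskip
{\bf Step 3.} Concentration.

Let $M_L(v)=\sup\{\phi_L(Lx,y):V(x)\ge v\}$. If $v_0\le v'<v<1$, then \eqref{local} with sufficiently small $\eps$ gives
\[
M_L(v)\le CL^{-d-\alpha}+CL^{-\delta}M_L(v')
\]
for large $L$. Take $v_0=v/2$ and iterate this $\lceil(d+\alpha)/\delta\rceil$ times, along levels between $v$ and $v_0$. Since $M_L\le C$, we get
\begin{equation}\label{ML}
M_L(v)\le C_vL^{-d-\alpha}.
\end{equation}
As $|\Omega_L|\le CL^{d-1}$, the integral of $\phi_L$ over $\{V(x/L)\ge v\}$ tends to $0$ for each $v>0$. So the image of the probability measure $\phi_L(z)dz$ under $z\mapsto z/L$ converges weakly to the point mass at the origin.

\medskip
{\bf Step 4.} The limit.

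Fix $x$ with $0<V(x)<1$, and choose $\eps$ so that $0<V<1$ on the closure of $B(x,2\eps)$. Use \eqref{local} with $z=(Lx,0)$. By \eqref{ML}, the error term is $o(L^{-d-\alpha})$. By Step 3, uniformly on $U$,
\[
\cA(|x|+\eps)^{-d-\alpha}-o(1)\le L^{d+\alpha}J\le\cA(|x|-\eps)^{-d-\alpha}+o(1).
\]
Let $\ell_-$ and $\ell_+$ be the infimum and the supremum of $\sqrt{1-V}$ on $B(x,\eps)$. Then $\zeta_{\ell_-}\wedge\tau_{B(z,\eps L)}\le\tau\le\zeta_{\ell_+}$, and $\tau_{B(z,\eps L)}\to\infty$ in probability. Since $\lambda_L\to\lambda_*$, all limit points of $E^z\int_0^\tau e^{\lambda_Lt}dt$ lie in $[\Lambda(\ell_-),\Lambda(\ell_+)]$. We conclude by letting $L\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative} b)]
Let $F(x)$ be the limit in Proposition \ref{profile}, and put $m=d+\alpha$. If $0<V(x)\le1/2$, then $1/F(x)$ is comparable to $|x|^mV(x)$, with constants independent of $V$. Since $d-1\ge2$, we can take, for small $\eta>0$,
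\[
V(x)=\eta^{m+2}x_1^2+x_2^2+\dots+x_{d-1}^2,\qquad a=e_1,\qquad b=\eta e_2.
\]
The function $|x|^mV(x)$ equals $\eta^{m+2}$ at both $a$ and $b$, and it is at least $2^{-m-2}\eta^2$ at $(a+b)/2$. So for small $\eta$ we have $F((a+b)/2)<F(a)\wedge F(b)$. By Proposition \ref{profile}, $\phi_L$ is not quasiconcave for large $L$.
\end{proof}

We end with questions that our arguments do not settle.

\medskip
{\bf Open problems.}

1. Let $d=2$ and let $X$ be isotropic. Is the first eigenfunction quasiconcave on every bounded convex domain? Is $E^x\tau_D^p$ quasiconcave for $p>1+1/\alpha$? Our counterexamples to quasiconcavity need $d\ge3$.

2. Let $\lambda(D)$ be the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ on $D$. Is $\lambda(D)^{-1/\alpha}$ superadditive under Minkowski addition? This would follow from \eqref{BM} as $p\to\infty$, but Theorem \ref{sharp} rules out that approach.

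3. Determine the cases of equality in \eqref{BM}.

\end{document}
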